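\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{C}^\infty(M)^{\fol}}
\newcommand{\HF}{H^1_g(M)^{\fol}}
\newcommand{\XF}{\mathcal{X}_{\fol}}
\newcommand{\np}[1]{\vert #1\vert_{c,p}}
\newcommand{\nb}[1]{\Vert #1\Vert_{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Foliated solutions to Yamabe type problems]{Foliated solutions to Yamabe type problems: a short proof and the sharp hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corro, Fern\'andez and Perales stated that, given a singular Riemannian foliation with closed leaves of positive dimension, a Yamabe type equation has a positive invariant solution of least energy and infinitely many sign-changing invariant solutions. An example on a torus shows that this is false as stated. We show that it holds for all admissible coefficients exactly when the Laplacian preserves the smooth invariant functions, as it does on round spheres. We give a short proof in that case, and for every foliation when only invariant test functions are used. The Borsuk--Ulam theorem, applied to the iterates of one explicit map, replaces the gradient flow and the genus, and symmetric criticality follows from a maximum principle.
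\end{abstract}

\maketitle

\section{Introduction}

Metrics of constant scalar curvature in a conformal class correspond to positive solutions of the Yamabe equation, and on a closed manifold they always exist (see \cite{LeeParker}). Sign-changing solutions are less well understood, because the Sobolev embedding at the critical exponent is not compact. Symmetries can restore compactness. In this way Ding \cite{Ding} found infinitely many sign-changing solutions on the round sphere, and Clapp and Fern\'andez \cite{ClappFernandez} treated isometric actions on closed manifolds. Corro, Fern\'andez and Perales \cite{CFP} proposed to replace the orbits of an action by the leaves of a singular Riemannian foliation. This note concerns their main theorem.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\geq3$. Let $\fol\neq\{M\}$ be a singular Riemannian foliation whose leaves are closed and have positive dimension. A function is \emph{invariant} if it is constant on every leaf, and $\CF$ is the space of smooth invariant functions. The equation is
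\begin{equation}\label{Y}
-\Delta_g u+bu=c|u|^{p-2}u\quad\text{on }M,\tag{Y}
\end{equation}
where $2<p\leq\frac{2m}{m-2}$, $b,c\in\CF$, $c>0$, and $-\Delta_g+b$ is coercive on $H^1_g(M)$. These are the hypotheses of \cite{CFP}, where connectedness is tacit, and they are in force throughout. We write $J$ for the energy functional, $\HF$ for the closure of $\CF$ in $H^1_g(M)$, and $\tau_g^\fol$ for the least invariant energy (see Section~\ref{sub:setting}).

The main theorem of \cite{CFP} asserts that \eqref{Y} has a positive invariant solution of energy $\tau^\fol_g$ and infinitely many sign-changing invariant solutions. \emph{In this generality the assertion is false}, so we cannot prove it as printed. The missing condition is
\begin{equation}\label{B}
\Delta_g\big(\CF\big)\subset\CF,\tag{B}
\end{equation}
which says that $\fol$ has basic mean curvature (see Section~\ref{sub:examples}). We prove the following.

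\begin{theorem}\label{thm:main}
Let $(M,g,\fol)$, $b$, $c$ and $p$ be as above.
\begin{enumerate}[(a)]
\item The restriction of $J$ to $\HF$ has critical points $u_1,u_2,\dots$ such that $u_1>0$ almost everywhere, $J(u_1)=\tau_g^\fol$, $u_k$ changes sign for $k\geq2$, and $J(u_k)\to\infty$.
\item If \eqref{B} holds, then every $u_k$ is an invariant $\mathcal C^2$ solution of \eqref{Y}. The solution $u_1$ is positive everywhere and has least energy among the nontrivial invariant solutions.
\end{enumerate}
\end{theorem}

Condition \eqref{B} can be neither dropped nor weakened.

\begin{theorem}\label{thm:sharp}
Fix $m\geq3$ and $2<p\leq\frac{2m}{m-2}$.
\begin{enumerate}[(a)]
\item There are a metric and a foliation as above on the torus $T^m$ for which the only invariant solutions of \eqref{Y} with $b=c=1$ are $0$ and $\pm1$. For $b=1$ and a suitable $c$, the only one is $0$.
\item Whenever \eqref{B} fails, there are positive $b,c\in\CF$ for which no invariant solution of \eqref{Y} has energy $\tau_g^\fol$.
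\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:main} proves the main theorem of \cite{CFP} on every foliated manifold $(M,g,\fol)$ on which it is true.

\begin{remark}
The error in \cite{CFP} lies in the proof of symmetric criticality. Lemma~4.2 of the arXiv version concludes that two subspaces of $L^2_g(M)$ are orthogonal from the fact that their intersection is trivial.
\end{remark}

The principal application in \cite{CFP} is unaffected. It includes the inhomogeneous foliations of spheres found by Radeschi \cite{Radeschi}.

\begin{corollary}\label{cor:sphere}
If $(M,g)$ is a round sphere, or if the leaves are the orbits of an isometric action, then \eqref{Y} has a positive invariant solution of energy $\tau^\fol_g$ and sign-changing invariant solutions of arbitrarily large energy.
\end{corollary}

The proof of Theorem~\ref{thm:main} is simpler than the earlier arguments in two main places. The first is the construction of critical points. In \cite{ClappFernandez,CFP}, following \cite{ClappPacella}, it requires the Palais--Smale condition, neighborhoods of the positive and negative cones that are invariant under the gradient flow, a deformation argument, a relative genus, and the topology of the Nehari manifold. The recent paper \cite{Fernandez} also relies on invariant cones for the flow. We use two inequalities for one map of the unit sphere, and the Borsuk--Ulam theorem. The map is the nonlinear power method, whose monotonicity is well known \cite{Boyd,Ercole}; a variant yields a sign-changing eigenfunction of the $p$-Laplacian in \cite{BobkovGalimov}. Buslaev and Tikhomirov \cite{BuslaevTikhomirov} combined such an iteration with Borsuk's theorem for problems on an interval (see also \cite{EdmundsLang}). Our second inequality is a form of the cone estimate used in \cite{BartschLiuWeth,CFP}. What we add is that these ideas together make the flow and the minimax theory unnecessary.

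The second is symmetric criticality. Under other hypotheses on the foliation, such a principle is proved in \cite{ACCI}. Under \eqref{B} it can be deduced from the theorem of Lytchak and Radeschi \cite{LytchakRadeschi} that averaging over the leaves preserves smoothness and commutes with $\Delta_g$ (see \cite{ParkRichardson} for regular foliations). Their proof uses the stratification of $M$ and a removable singularity theorem. We instead compare the values of a function at two points of one leaf, which treats regular and singular leaves alike. Two-point maximum principles are a classical tool; see \cite{Andrews}.

Compactness comes from the dimension reduction of Hebey and Vaugon \cite{HebeyVaugon}, as in \cite{CFP}, but we need to remove only one variable. Everything that the proof of Theorem~\ref{thm:main} uses about foliations is derived here from the definition.

The note is organized as follows. Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to four statements. Section~\ref{sec:foliations} contains the geometry and the counterexample. Section~\ref{sec:criticality} proves symmetric criticality and the necessity of \eqref{B}. Section~\ref{sec:compactness} proves compactness, and Section~\ref{sec:variational} constructs the critical points.

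\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Conventions on foliations}
A \emph{singular Riemannian foliation with closed leaves} is a partition $\fol$ of $M$ into compact connected embedded submanifolds such that:
\begin{enumerate}[(i)]
\item a geodesic that is normal to a leaf at one time is normal to the leaves at all times;
\item the set $\XF$ of smooth vector fields tangent to all leaves spans the tangent space of each leaf at each point.
\end{enumerate}
By (ii), a $\mathcal C^1$ function $u$ is invariant if and only if $Xu=0$ for all $X\in\XF$. These equations pass to distributional limits. So a $\mathcal C^1$ function in the $L^2$-closure of $\CF$ is invariant.

\subsection{Variational setting}\label{sub:setting}
Integrals are over $M$ with respect to $dV_g$. We put $p'=p/(p-1)$, $u^+=\max\{u,0\}$, $u^-=\min\{u,0\}$, and
\begin{gather*}
\langle u,v\rangle_b=\int\big(\langle\nabla u,\nabla v\rangle+buv\big),\qquad \np{u}^p=\int c|u|^p,\\
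J(u)=\tfrac12\nb{u}^2-\tfrac1p\np{u}^p .
\end{gather*}
Coercivity means that $\nb{\cdot}$ is a norm equivalent to that of $H^1_g(M)$. The critical points of $J$ on $H^1_g(M)$ are the weak solutions of \eqref{Y}. These are of class $\mathcal C^2$, also for the critical exponent (see \cite{Trudinger} or \cite[Appendix~B]{Struwe}). The nontrivial ones belong to
\[
\mathcal N_g=\{u\in H^1_g(M)\mid u\neq0,\ \nb{u}^2=\np{u}^p\},
\]
on which $J(u)=\frac{p-2}{2p}\nb{u}^2$. We define $\tau_g^\fol$ as the infimum of $J$ on $\mathcal N_g\cap\HF$.

The space $H=\HF$ has the following property:
\begin{equation}\label{eq:lip}
\eta\circ u\in H\quad\text{for all }u\in H\text{ and all Lipschitz }\eta\colon\R\to\R .
\end{equation}
Indeed, let $u_n\in\CF$ tend to $u$ in $H^1_g(M)$, and let $\eta_n$ be mollifications converging uniformly to $\eta$. The functions $\eta_n\circ u_n\in\CF$ are bounded in $H^1_g(M)$ and tend to $\eta\circ u$ in $L^2$, and $H$ is weakly closed.

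\subsection{The four ingredients and the proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:dimension}
The space $\CF$ is infinite dimensional.
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compact}
The inclusion $\HF\hookrightarrow L^p_g(M)$ is compact.
\end{theorem}

\begin{theorem}[Variational Principle]\label{thm:variational}
Let $H\subset H^1_g(M)$ be a closed infinite dimensional subspace which satisfies \eqref{eq:lip} and embeds compactly in $L^p_g(M)$. Then $J|_H$ has an almost everywhere positive critical point which minimizes $J$ on $\mathcal N_g\cap H$. It also has sign-changing critical points of arbitrarily large energy.
\end{theorem}

\begin{theorem}[Symmetric Criticality]\label{thm:criticality}
If \eqref{B} holds, every critical point of $J|_{\HF}$ is a critical point of $J$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lip} and Theorems~\ref{thm:dimension} and~\ref{thm:compact}, we may apply Theorem~\ref{thm:variational} to $H=\HF$. This gives (a). Under \eqref{B}, Theorem~\ref{thm:criticality} shows that each $u_k$ is a weak solution of \eqref{Y}. Hence it is of class $\mathcal C^2$, and therefore invariant. The strong maximum principle gives $u_1>0$.

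It remains to note that every nontrivial invariant solution $u$ lies in $\mathcal N_g\cap\HF$, so that $J(u)\geq J(u_1)$. Membership in $\HF$ is checked in Remark~\ref{rem:space}.
\end{proof}

\section{Singular Riemannian foliations}\label{sec:foliations}

\subsection{The distance to a leaf}
For a leaf $L$, let $d_L$ be the distance to $L$, let $\nu L$ be its normal bundle, and let $\vec H$ be the trace of its second fundamental form. Fix $r>0$ such that $\exp$ maps $\{\xi\in\nu L\mid|\xi|<r\}$ diffeomorphically onto $\{d_L<r\}$, with $d_L(\exp\xi)=|\xi|$. Lemmas~\ref{lem:distance} and~\ref{lem:isometry}(a) are known \cite{Molino,MendesRadeschi}; we include direct proofs.

\begin{lemma}\label{lem:distance}
The function $d_L$ is invariant.
\end{lemma}

\begin{proof}
Let $\alpha$ be a smooth curve in a leaf $L'\neq L$. A shortest geodesic from $L$ to $\alpha(t)$ is normal to $L$, and hence to $L'$ by (i). The first variation formula gives $d_L(\alpha(t+s))\leq d_L(\alpha(t))+o(|s|)$ for both signs of $s$. So the derivative of the locally Lipschitz function $d_L\circ\alpha$ vanishes wherever it exists, and $d_L\circ\alpha$ is constant.
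\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Since $M$ is connected and $L\neq M$, we have $\dim L<m$. Hence $\chi\mapsto\chi\circ d_L$ is an injective linear map from $\mathcal C_c^\infty(0,r)$ to $\CF$.
\end{proof}

\begin{lemma}\label{lem:isometry}
Let $x,y\in L$.
\begin{enumerate}[(a)]
\item There is a linear isometry $I\colon\nu_xL\to\nu_yL$ such that $\exp\xi$ and $\exp I\xi$ lie on the same leaf whenever $|\xi|<r$.
\item If \eqref{B} holds, then $I\vec H_x=\vec H_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The flows of the fields in $\XF$ generate a group of diffeomorphisms that map each leaf to itself. By (ii) its orbits in the connected manifold $L$ are open, so it contains an element $\phi$ with $\phi(x)=y$. Let $I\xi$ be the normal component of $d\phi_x\xi$.

Let $0<|\xi|<r$, let $L'$ be the leaf through $\exp\xi$, and put $z_t=\phi(\exp t\xi)$ for $0<t<1$. By Lemma~\ref{lem:distance},
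\[
d_L(z_t)=t|\xi|,\qquad d_{L'}(z_t)\leq(1-t)|\xi|,\qquad d(L,L')=|\xi| .
\]
So $z_t$ lies on a shortest geodesic from $L$ to $L'$. That is, $z_t=\exp t\zeta_t$, where $\zeta_t\in\nu L$, $|\zeta_t|=|\xi|$ and $\exp\zeta_t\in L'$. The differential of $\exp|_{\nu L}$ at $0_y$ is the identity of $T_yL\oplus\nu_yL$, so $\zeta_t\to I\xi$ as $t\to0$. Hence $|I\xi|=|\xi|$ and $\exp I\xi\in L'$.

(b) Let $\theta$ be the Jacobian of $\exp|_{\nu L}$ with respect to $d\xi\,dV_L$, and let $A_\xi$ be the shape operator. In a parallel frame along $\exp t\xi$, the Jacobi fields that compute $\theta$ are $e-tA_\xi e+O(t^2)$ for $e$ tangent to $L$, and $te+O(t^3)$ for $e$ normal. Thus $\theta(\xi)=1-\langle\vec H,\xi\rangle+O(|\xi|^2)$.

Cutting off $d_L^2/2$, we get $\rho\in\CF$ equal to $d_L^2/2$ near $L$. There $\nabla\rho$ corresponds under $\exp$ to the radial field $\xi$ of $\nu L$, so
\begin{align*}
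\Delta_g\rho(\exp\xi)&=\operatorname{codim}L+\tfrac{d}{dt}\big|_{t=1}\log\theta(t\xi)\\
&=\operatorname{codim}L-\langle\vec H,\xi\rangle+O(|\xi|^2).
\end{align*}
By \eqref{B} and (a), the left side has the same value at $\xi$ and at $I\xi$. Hence $\langle\vec H_x,\xi\rangle=\langle\vec H_y,I\xi\rangle$ for all $\xi\in\nu_xL$.
\end{proof}

\subsection{Examples}\label{sub:examples}
This subsection is not used in the proof of Theorem~\ref{thm:main}.

On an open dense union of leaves, $\fol$ is given by a Riemannian submersion $\pi$ with compact fibers. One says that $\fol$ has \emph{basic mean curvature} if $\vec H$ is there the horizontal lift of a vector field on the base \cite[Section~2]{LytchakRadeschi}. For a smooth function $h$ on the base,
\[
\Delta_g(h\circ\pi)=(\Delta h)\circ\pi-\langle\vec H,\nabla(h\circ\pi)\rangle .
\]
If the mean curvature is basic, then for $u\in\CF$ and $X\in\XF$ the function $X\Delta_gu$ vanishes on a dense set, so \eqref{B} holds. Taking $h$ with compact support gives the converse.

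\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Orbit foliations of isometric actions, and all singular Riemannian foliations of round spheres, have basic mean curvature (\cite{AlexandrinoRadeschi}; see \cite[Section~2]{LytchakRadeschi}). So Theorem~\ref{thm:main}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
On $T^m=(\R/2\pi\mathbb Z)^m$, with coordinates $(t,x,y_3,\dots,y_m)$, take
\[
g=dt^2+e^{2\sin t\sin x}dx^2+dy_3^2+\dots+dy_m^2 .
\]
Let the leaves be the tori $\{t=\text{const}\}$. The geodesics normal to a leaf are the $t$-lines, so (i) holds, and (ii) is clear. For $b=1$, $c=c(t)$ and $u=u(t)$, equation \eqref{Y} reads
\[
-u''-\sin x\cos t\;u'+u=c|u|^{p-2}u .
\]
Only one term depends on $x$. Hence $u'(t)\cos t=0$ for all $t$, and $u$ is constant. If $c=1$, then $u\in\{0,\pm1\}$. If $c=2+\cos t$, then $u=0$.
\end{proof}

\section{Symmetric criticality}\label{sec:criticality}

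\subsection{A two-point maximum principle}

\begin{lemma}\label{lem:resolvent}
Assume \eqref{B}. If $w\in\mathcal C^\infty(M)$ and $w-\Delta_gw$ is invariant, then $w$ is invariant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distance}, two points $x,y$ lie on a common leaf exactly when $d_L(x)=d_L(y)$ for all leaves $L$. So these pairs form a compact subset of $M\times M$. Choose one that maximizes $w(x)-w(y)$. It suffices to show that this maximum is at most $0$.

Let $L$ be the leaf through $x$ and $y$, and take $I$ from Lemma~\ref{lem:isometry}. Then $w|_L$ has a maximum at $x$ and a minimum at $y$, and
\[
F(\xi)=w(\exp\xi)-w(\exp I\xi),\qquad\xi\in\nu_xL,
\]
has a local maximum at $0$. At any $z\in L$, splitting the trace of the Hessian into its tangent and normal parts gives
\[
\Delta_gw(z)=\Delta_Lw(z)-dw(\vec H_z)+\Delta\big(w\circ\exp|_{\nu_zL}\big)(0),
\]
where $\Delta$ is the Euclidean Laplacian. Since $I$ is an isometry and $I\vec H_x=\vec H_y$, we get
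\begin{align*}
w(x)-w(y)&=\Delta_gw(x)-\Delta_gw(y)\\
&=\Delta_Lw(x)-\Delta_Lw(y)-dF_0(\vec H_x)+\Delta F(0)\leq0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criticality}]
Let $u$ be a critical point of $J|_{\HF}$. We must show that $J'(u)v=0$ when $v$ is orthogonal to $\HF$ for the standard product of $H^1_g(M)$. For $h\in\CF$, the smooth function $w=(1-\Delta_g)^{-1}h$ is invariant by Lemma~\ref{lem:resolvent}. Hence
\begin{equation}\label{eq:orth}
\int hv=\langle w,v\rangle_{H^1_g(M)}=0 .
\end{equation}
Put $f=(1-b)u+c|u|^{p-2}u$. If $u_n\in\CF$ tends to $u$ in $H^1_g(M)$, then
\[
(1-b)u_n+c\,(u_n^2+1/n)^{(p-2)/2}u_n\in\CF
\]
tends to $f$ in $L^{p'}$. Since $v\in L^p$, \eqref{eq:orth} gives $\int fv=0$. Therefore $J'(u)v=\langle u,v\rangle_{H^1_g(M)}-\int fv=0$.
\end{proof}

\begin{remark}\label{rem:space}
Under \eqref{B}, every invariant $\mathcal C^2$ solution $u$ of \eqref{Y} lies in $\HF$. Indeed, smooth functions of the distances $d_L$ separate the leaves. By the Stone--Weierstrass theorem, the continuous invariant function $u-\Delta_gu$ is then a uniform limit of elements of $\CF$. So \eqref{eq:orth} gives $\langle u,v\rangle_{H^1_g(M)}=0$ for all $v$ orthogonal to $\HF$.
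\end{remark}

\subsection{Necessity of the hypothesis}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Suppose that for all positive $b,c\in\CF$ some invariant solution has energy $\tau_g^\fol$. We prove \eqref{B}. Let $G$ be the inverse of $-\Delta_g$ on functions of mean zero. It is injective and self-adjoint on the mean zero functions in $L^2$, and bounded from the $L^{p'}$ norm to the $H^1$ norm. Let $V$ be the $L^2$-closure of the mean zero functions in $\CF$. By the Stone--Weierstrass theorem, as in Remark~\ref{rem:space}, $V$ contains all continuous invariant functions of mean zero.

Take $f\in\CF$ with $\int f=0$ and $|f|<1$. For $0<\varepsilon<1$, put $b=\varepsilon$ and $c=\varepsilon(1+f)$, and let $u_\varepsilon$ be an invariant solution of energy $\tau^\fol_g>0$. The constant $1$ belongs to $\mathcal N_g$, so $J(u_\varepsilon)\leq J(1)$, that is,
\[
\int\big(|\nabla u_\varepsilon|^2+\varepsilon u_\varepsilon^2\big)\leq\varepsilon\operatorname{vol}(M).
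\]
By the Poincar\'e inequality, $u_\varepsilon$ tends in $H^1_g(M)$ to a constant $a$ along a sequence $\varepsilon\to0$. We have $a\neq0$, because
\[
0<\Vert u_\varepsilon\Vert_{H^1_g(M)}^2\leq\varepsilon^{-1}\nb{u_\varepsilon}^2=\int(1+f)|u_\varepsilon|^p\leq C\Vert u_\varepsilon\Vert^p_{H^1_g(M)} .
\]
By \eqref{Y},
\[
-\Delta_g(u_\varepsilon/\varepsilon)=(1+f)|u_\varepsilon|^{p-2}u_\varepsilon-u_\varepsilon\longrightarrow(1+f)|a|^{p-2}a-a
\]
in $L^{p'}$. The limit has mean zero, so $|a|=1$ and the limit is $af$. Writing $\bar u_\varepsilon$ for the mean of $u_\varepsilon$, we obtain $aGf=\lim(u_\varepsilon-\bar u_\varepsilon)/\varepsilon\in V$.

Thus $G(V)\subset V$. Being self-adjoint, $G$ commutes with the orthogonal projection $P$ onto $V$. For $h\in\CF$ of mean zero we get $GP\Delta_gh=-Ph=-h=G\Delta_gh$. So $\Delta_gh=P\Delta_gh$ lies in $V$, and it is therefore invariant.
\end{proof}

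\section{Compactness}\label{sec:compactness}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The leaves have positive dimension, so at each point some $X\in\XF$ does not vanish. Near that point there are coordinates in which $X=\partial/\partial x_1$. Cover $M$ by finitely many open cubes, each relatively compact in such a chart.

On each cube the elements of $\CF$, and hence those of $\HF$, do not depend on $x_1$. Their $H^1$ and $L^p$ norms there are equivalent to the Euclidean norms on a cube $Q\subset\R^{m-1}$. Since
\[
\frac1p\geq\frac12-\frac1m>\frac12-\frac1{m-1},
\]
the inclusion $H^1(Q)\hookrightarrow L^p(Q)$ is compact by the Rellich--Kondrachov theorem. So a bounded sequence in $\HF$ has a subsequence that converges in $L^p$ on every cube of the cover.
\end{proof}

\section{Variational Principle}\label{sec:variational}

Let $H$ be as in Theorem~\ref{thm:variational}, with the product $\langle\cdot,\cdot\rangle_b$. Let $S$ be its unit sphere, and put $\beta=\sup_{u\in S}\np{u}$. Define $K\colon H\to H$ by
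\[
\langle Ku,v\rangle_b=\int c|u|^{p-2}uv\qquad\text{for all }v\in H .
\]
The critical points of $J|_H$ are the fixed points of $K$. Since $H$ embeds compactly in $L^p$, weak convergence $u_n\rightharpoonup u$ implies $Ku_n\to Ku$ in norm. For $u\in S$ we have $\nb{Ku}\geq\langle Ku,u\rangle_b=\np{u}^p>0$. So
\[
T\colon S\to S,\qquad Tu=Ku/\nb{Ku},
\]
is well defined, odd and continuous.

The map $\sigma(u)=\np{u}^{-p/(p-2)}u$ is a bijection from $S$ to $\mathcal N_g\cap H$, and
\begin{equation}\label{eq:energy}
J(\sigma(u))=\tfrac{p-2}{2p}\,\np{u}^{-2p/(p-2)} .
\end{equation}
If $Tu=u$, then $Ku=\np{u}^p\,u$, and by homogeneity $\sigma(u)$ is a fixed point of $K$. We therefore look for fixed points of $T$.

\begin{lemma}\label{lem:T}
For every $u\in S$,
\begin{align}
\tfrac12\nb{Tu-u}^2&\leq\log\np{Tu}-\log\np{u},\label{eq:gain}\\
\np{(Tu)^\pm}&\leq\beta^2\,\np{u}^{-p}\,\np{u^\pm}^{p-1}.\label{eq:sign}
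\end{align}
\end{lemma}

\begin{proof}
Put $v=Tu$. H\"older's inequality gives $\nb{Ku}=\langle Ku,v\rangle_b\leq\np{u}^{p-1}\np{v}$. Hence
\[
\tfrac12\nb{v-u}^2=1-\frac{\np{u}^p}{\nb{Ku}}\leq1-\frac{\np{u}}{\np{v}}\leq\log\frac{\np{v}}{\np{u}} .
\]
Next, $v^\pm\in H$ by \eqref{eq:lip}, and $\langle v,v^\pm\rangle_b=\nb{v^\pm}^2$. Therefore
\begin{align*}
\beta^{-2}\np{u}^p\np{v^\pm}^2&\leq\nb{Ku}\nb{v^\pm}^2=\int c|u|^{p-2}uv^\pm\\
&\leq\int c|u^\pm|^{p-1}|v^\pm|\leq\np{u^\pm}^{p-1}\np{v^\pm}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
\textbf{Step 1: the positive critical point.}
By compactness, $\np{\cdot}$ attains its maximum on the closed unit ball of $H$, necessarily at some $u\in S$. Replacing $u$ by $|u|$, we may assume $u\geq0$. Inequality \eqref{eq:gain} forces $Tu=u$. So $u_1=\sigma(u)$ is a critical point, and by \eqref{eq:energy} it minimizes $J$ on $\mathcal N_g\cap H$.

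For $s>0$, testing with $(u_1+s)^{-1}\in H$ gives $\int|\nabla\log(1+u_1/s)|^2\leq\int|b|$. If $u_1$ vanished on a set of positive measure, the Poincar\'e inequality would keep $\log(1+u_1/s)$ bounded in $L^2$ as $s\to0$. This is impossible, since $u_1\neq0$.

\medskip
\textbf{Step 2: the sign-changing critical points.}
Fix $\delta>0$. By \eqref{eq:energy}, it suffices to find a sign-changing fixed point $u$ of $T$ with $\np{u}\leq\delta$.

There is a finite dimensional subspace $E\subset H$ such that $\np{\cdot}\leq\delta$ on $S\cap E^\perp$. Otherwise we could choose an orthonormal sequence on which $\np{\cdot}>\delta$, contradicting compactness. Take any subspace $W\subset H$ of dimension $\dim E+2$. Put $a=\min_{S\cap W}\np{\cdot}>0$, and choose $\varepsilon\in(0,a/2)$ with $\beta^2\varepsilon^{p-2}\leq a^p$.

Let $n\geq1$, and let $P_E$ be the orthogonal projection onto $E$. The map
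\[
S\cap W\to E\times\R,\qquad w\mapsto\big(P_ET^nw,\ \np{(T^nw)^+}-\np{(T^nw)^-}\big),
\]
is odd and continuous, and both the sphere and the target have dimension $\dim E+1$. By the Borsuk--Ulam theorem it has a zero $w_0$. Write $w_j=T^jw_0$. Since $w_n\in E^\perp$, \eqref{eq:gain} gives
\[
a\leq\np{w_0}\leq\np{w_1}\leq\dots\leq\np{w_n}\leq\delta .
\]
Moreover $\np{w_n^+}=\np{w_n^-}\geq a/2>\varepsilon$. For either sign, $\np{w_j^\pm}\leq\varepsilon$ would imply $\np{w_{j+1}^\pm}\leq\varepsilon$, by \eqref{eq:sign} and the choice of $\varepsilon$. Hence $\np{w_j^\pm}>\varepsilon$ for both signs and all $j\leq n$. Summing \eqref{eq:gain} over $w_0,\dots,w_{n-1}$, we see that one of these points, which we call $v_n$, satisfies
\[
\nb{Tv_n-v_n}^2\leq\frac2n\log\frac\delta a,\qquad\np{v_n^\pm}>\varepsilon,\qquad\np{v_n}\leq\delta .
\]

The numbers $a$ and $\varepsilon$ do not depend on $n$. Along a subsequence, $v_n$ converges to some $u$ weakly in $H$ and strongly in $L^p$. So $\np{u^\pm}\geq\varepsilon$ and $\np{u}\leq\delta$. Since $Kv_n\to Ku\neq0$, the sequence $Tv_n$ converges in norm, and then so does $v_n$. Thus $u\in S$ and $Tu=u$.
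\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCI} M.~M. Alexandrino, L.~F. Cavenaghi, D.~Corro and M.~K. Inagaki, \emph{Singular Riemannian foliations, variational problems and principles of symmetric criticalities}, arXiv:2311.07058.

\bibitem{AlexandrinoRadeschi} M.~M. Alexandrino and M.~Radeschi, \emph{Isometries between leaf spaces}, Geom. Dedicata 174 (2015), 193--201.

\bibitem{Andrews} B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry 19, International Press, 2015.

\bibitem{BartschLiuWeth} T.~Bartsch, Z.~Liu and T.~Weth, \emph{Sign changing solutions of superlinear Schr\"odinger equations}, Comm. Partial Differential Equations 29 (2004), 25--42.

\bibitem{BobkovGalimov} V.~Bobkov and T.~Galimov, \emph{Inverse iteration method for higher eigenvalues of the $p$-Laplacian}, arXiv:2504.12836.

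\bibitem{Boyd} D.~W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear Algebra Appl. 9 (1974), 95--101.

\bibitem{BuslaevTikhomirov} A.~P. Buslaev and V.~M. Tikhomirov, \emph{Spectra of nonlinear differential equations and widths of Sobolev classes}, Math. USSR-Sb. 71 (1992), 427--446.

\bibitem{ClappFernandez} M.~Clapp and J.~C. Fern\'andez, \emph{Multiplicity of nodal solutions to the Yamabe problem}, Calc. Var. Partial Differential Equations 56 (2017), Paper No.~145.

\bibitem{ClappPacella} M.~Clapp and F.~Pacella, \emph{Multiple solutions to the pure critical exponent problem in domains with a hole of arbitrary size}, Math. Z. 259 (2008), 575--589.

\bibitem{CFP} D.~Corro, J.~C. Fern\'andez and R.~Perales, \emph{Yamabe problem in the presence of singular Riemannian foliations}, arXiv:2202.13109.

\bibitem{Ding} W.~Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. 107 (1986), 331--335.

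\bibitem{EdmundsLang} D.~E. Edmunds and J.~Lang, \emph{Asymptotics for eigenvalues of a non-linear integral system}, arXiv:0705.0192.

\bibitem{Ercole} G.~Ercole, \emph{Solving an abstract nonlinear eigenvalue problem by the inverse iteration method}, arXiv:1708.00116.

\bibitem{Fernandez} J.~C. Fern\'andez, \emph{Multiplicity of sign-changing solutions to higher-order $Q$-curvature equations}, arXiv:2611.20081.

\bibitem{HebeyVaugon} E.~Hebey and M.~Vaugon, \emph{Sobolev spaces in the presence of symmetries}, J. Math. Pures Appl. 76 (1997), 859--881.

\bibitem{LeeParker} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{LytchakRadeschi} A.~Lytchak and M.~Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. 744 (2018), 265--273; arXiv:1504.04039.

\bibitem{MendesRadeschi} R.~Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. 371 (2019), 4931--4949.

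\bibitem{Molino} P.~Molino, \emph{Riemannian Foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{ParkRichardson} E.~Park and K.~Richardson, \emph{The basic Laplacian of a Riemannian foliation}, Amer. J. Math. 118 (1996), 1249--1275.

\bibitem{Radeschi} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. 24 (2014), 1660--1682.

\bibitem{Struwe} M.~Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{Trudinger} N.~S. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 265--274.

\end{thebibliography}

\end{document}
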